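\documentclass[prl,twocolumn,a4paper]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks,breaklinks,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\begin{document}

\title{Two-loop equation of state and universality of quantum liquids in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-bound liquid formed by one-dimensional bosons with weak pair attraction and three-body repulsion. We obtain its equation of state in closed form through two loops, with no adjustable parameter. The energy per particle, in units of the pair coupling times the saturation density, was predicted by a decoupling approximation to equal $2/9$. We show that it is instead a universal function that tends to $1/4$ in the low-energy limit, and we calculate its first two corrections. We also explain why models with equal binding energies can saturate at different densities: the effective range acts as an excluded volume. An exact transformation changes the saturation density while preserving every $N$-body level. For Galilean-invariant models with matched binding energies, it accounts for the whole difference between the equations of state at first order in the range, and its one parameter is fixed by the dimer.
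\end{abstract}

\maketitle

{\bf Introduction.}
Ultracold atoms can form self-bound droplets that are orders of magnitude more dilute than helium \cite{Schmitt,Cabrera,Semeghini}, and their three-body forces can now be tuned \cite{Hammond}. Such diluteness suggests that a few scattering parameters should determine the properties of the liquid, as in other applications of effective field theory (EFT) \cite{Hammer}. The simplest candidate is a single species of bosons, bound by pair attraction and protected from collapse by three-body repulsion. In three dimensions this liquid was proposed in Ref.~\cite{Bulgac} and treated at one loop in Ref.~\cite{Bedaque}. In one dimension it has been described at mean-field level \cite{PP}, an approximation recently justified in certain scaling limits \cite{Nguyen}. Quantum corrections are known for the gas with three-body repulsion alone. There Pastukhov evaluated the two-loop term numerically, and remarked that pair forces could be added \cite{Pastukhov}.

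The closest work on the one-dimensional liquid is by Morera, Juli\'a-D\'iaz and Valiente \cite{MJV}, who reached two conclusions. First, a decoupling approximation relates the equilibrium energy per particle, the pair coupling and the equilibrium density by $e_{\rm eq}=\frac29 g_0\rho_{\rm eq}$, close to their density-matrix renormalization group (DMRG) data. The approximation has no small parameter, and it gives $e_{\rm eq}$ and $\rho_{\rm eq}$ separately only after a fit. Second, two models with nearly equal binding energies had different equilibrium densities, from which they inferred that the bulk liquid is not universal. In this Letter, we replace the first result by a systematic expansion, which predicts both $e_{\rm eq}$ and $\rho_{\rm eq}$ from few-body data. We then show that the difference in densities is a calculable range correction, which vanishes in the low-energy limit.

{\bf Low-energy theory.}
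We set $\hbar=m=1$ and consider the Hamiltonian
\begin{align}
H={}&\sum_i\frac{p_i^2}{2}+g_0\sum_{i<j}\delta(x_i-x_j)\nonumber\\
&+g_3\sum_{i<j<l}\delta(x_i-x_j)\delta(x_j-x_l),\label{H}
\end{align}
with $g_0=-2/a$ and $a$ the scattering length. The bare coupling $g_3$ is traded for the three-body $T$-matrix at $g_0=0$ and energy $-\varepsilon$ \cite{Pastukhov,Valiente},
\begin{equation}
g(\varepsilon)=\frac{2\sqrt3\pi}{\ln(Q_*^2/2\varepsilon)}.\label{g}
\end{equation}
The pole set by the momentum $Q_*$ lies outside the domain of the theory. Hamiltonian (\ref{H}) stands for any model of range $R\ll|a|$ with these values of $a$ and $Q_*$ and with no bound states of size $R$. Since $g$ vanishes as $\varepsilon\to0$, the low-energy limit is weakly coupled even when the microscopic forces are strong.

One such model is the Bose-Hubbard chain of Ref.~\cite{MJV}, with spacing $d$, hopping $J=1/(2d^2)$, and on-site two- and three-body couplings $U_2<0$ and $W>0$. Its parameters are \cite{SM}
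\begin{equation}
a=\frac{4J}{|U_2|}\,d,\qquad Q_*d=\sqrt{72}\;e^{2\sqrt3\pi J/W}.\label{lattice}
\end{equation}

For a uniform state of density $\rho$, define
\begin{equation}
w=g\rho^2,\qquad c^2=g_0\rho+w ,
\end{equation}
so that $c$ is the mean-field sound velocity. We expand in $c/\rho$ at fixed $w/c^2$, with $\varepsilon$ of order $c^2$. For either sign of $g_0$, provided $c^2>0$, the energy per unit length is \cite{SM}
\begin{align}
\mathcal E={}&\frac{g_0\rho^2}{2}+\frac{g\rho^3}{6}-\frac{2c^3}{3\pi}
+\frac{A_0c^4+A_1c^2w}{6\rho}\nonumber\\
&+\frac{w^2}{6\rho}\left[A_2+\frac{\ln(3c^2/\varepsilon)}{2\sqrt3\pi}\right]
+O\!\left(\frac{c^5}{\rho^2}\right),\label{EoS}
\end{align}
with
\begin{align}
A_0&=\frac12-\frac{3}{\pi^2},\qquad A_1=\frac12+\frac{6}{\pi^2},\nonumber\\
A_2&=\frac18+\frac{5\,\mathrm{Cl}_2(\pi/3)}{2\sqrt3\,\pi^2}=0.27343\ldots\label{A}
\end{align}
Here $\mathrm{Cl}_2(\phi)=\sum_{n\ge1}\sin(n\phi)/n^2$ is Clausen's function. The dependence on $\varepsilon$ cancels to the order shown.

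Two known limits test these constants, and neither is used in the derivation. For $g=0$ and $\gamma=g_0/\rho>0$, Eq.~(\ref{EoS}) becomes
\begin{equation}
\frac{2\mathcal E}{\rho^3}=\gamma-\frac{4\gamma^{3/2}}{3\pi}+\Big(\frac16-\frac1{\pi^2}\Big)\gamma^2+\ldots,
\end{equation}
which is the Bethe-ansatz series of the Lieb-Liniger gas \cite{TW}. For $g_0=0$, the constants enter through $\sqrt3\pi(A_0+A_1+A_2)=8.5832\ldots$. Pastukhov's numerical integration gave $8.583\ldots$ for this number \cite{Pastukhov}.

{\bf Quantum liquid.}
Let now $a>0$. The mean-field energy per particle is minimal at $\rho_0=3/(ag)$. At that density $c$ is real, and the expansion parameter is
\begin{equation}
c/\rho_0=t\equiv\sqrt{g/3}.
\end{equation}
The liquid therefore lies within the domain of Eq.~(\ref{EoS}). We choose $\varepsilon=g\rho_0^2$, so that $g$ is the small root of
\begin{equation}
\frac{2\sqrt3\pi}{g}=\ln\frac{g\,a^2Q_*^2}{18}.\label{gself}
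\end{equation}
Minimizing $e=\mathcal E/\rho$ order by order gives \cite{SM}
\begin{align}
\rho_{\rm eq}&=\frac{1}{at^2}\Big[1+\frac{10}{3\pi}t+\nu_2t^2+O(t^3)\Big],\label{rhoeq}\\
e_{\rm eq}&=-\frac{1}{2a^2t^2}\Big[1+\frac{4}{3\pi}t+e_2t^2+O(t^3)\Big],\label{eeq}
\end{align}
where
\begin{align}
\nu_2&=\frac{139}{9\pi^2}-\frac32-\frac{\sqrt3}{\pi}-3A_2\simeq-1.3068,\nonumber\\
e_2&=\frac{55}{9\pi^2}-\frac23-3A_2\simeq-0.8678 .
\end{align}
The three-body coupling can be eliminated in favour of the measurable quantity $y=(a\rho_{\rm eq})^{-1/2}$. The constant $A_2$ then cancels, and the ratio $\eta=e_{\rm eq}/(g_0\rho_{\rm eq})$ is
\begin{equation}
\boxed{\;\eta=\frac14\Big[1-\frac{2y}{\pi}+\Big(\frac56+\frac{\sqrt3}{\pi}-\frac{6}{\pi^2}\Big)y^2+O(y^3)\Big].}\label{eta}
\end{equation}
This is our main result. The ratio is universal, in the sense that it depends on $a\rho_{\rm eq}$ alone, but it is not constant. Its low-energy limit is $1/4$ rather than $2/9$. The sound velocity $c_s$ of the liquid obeys a similar relation,
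\begin{equation}
c_s^2=\frac{\rho_{\rm eq}}{a}\Big[1-\frac{4y}{\pi}+\Big(\frac32+\frac{\sqrt3}{2\pi}\Big)y^2+O(y^3)\Big],\label{sound}
\end{equation}
which also fixes the Luttinger parameter $\pi\rho_{\rm eq}/c_s$.

We can now see why $2/9$ appeared to work. The pair coupling varies by almost a factor of four over the four parameter sets $(U_2,W)$ simulated in Ref.~\cite{MJV}. However, Eqs.~(\ref{lattice}) and (\ref{gself}) assign them $g=0.46$, $0.51$, $0.56$ and $0.58$, so they all lie in the narrow window $0.39\lesssim t\lesssim0.44$. Moreover, the two corrections in Eq.~(\ref{eta}) compete there. The truncated series stays between $0.217$ and $2/9$ for $4\le a\rho_{\rm eq}\le15$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\rho_{\rm eq}d$ & $e_{\rm eq}/J$\\ \hline
Mean field & $0.486$ & $-0.0401$\\
One loop & $0.698$ & $-0.0471$\\
Two loops & $0.590$ & $-0.0412$\\
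DMRG \cite{MJV} & $0.576$ & $-0.0403$
\end{tabular}
\end{ruledtabular}
\caption{Successive orders of Eqs.~(\ref{rhoeq}) and (\ref{eeq}) for $U_2/J=-0.33$ and $W/J=1.39$, where $t=0.412$. The last row follows from the values $\rho_{\rm eq}d=0.576$ and $\eta=0.2119$ reported in Ref.~\cite{MJV}.}
\label{tab}
\end{table}

Table~\ref{tab} makes a comparison without fitting, for the one point at which Ref.~\cite{MJV} quotes numbers. The two-loop density and energy are both within $3\%$ of the DMRG values. At the DMRG density, Eq.~(\ref{eta}) gives $\eta=0.218$, against the reported $0.2119$. This closeness should not be overinterpreted, because $t$ is not very small and lattice corrections are omitted. Different truncations of the same order give values of $\eta$ between $0.21$ and $0.23$. Weaker coupling offers a sharper test. For $U_2/J=-0.02$ and $W/J=0.06$, where $t\simeq0.10$, we predict $\rho_{\rm eq}d=0.56$ and $\eta=0.237$.

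{\bf Universal and non-universal properties.}
We next ask how models with the same binding energies can saturate at different densities. Let $E_N$ be the $N$-body ground-state energy in free space. When one particle is at a large distance $r$ from the center of mass of the others, the normalized wave function is $\gamma_Ne^{-\kappa_Nr}$ times that of the $(N-1)$-body ground state. Here $\kappa_N^2=2(E_{N-1}-E_N)(N-1)/N$, and $\gamma_N$ is the asymptotic normalization coefficient (ANC).

Take any Galilean-invariant model with short-range forces, and insert a segment of length $b>0$ between every two neighbouring particles. This is the classic hard-rod map \cite{Girardeau}, recently studied as a deformation of integrable models \cite{CD,Jiang}. It does not require integrability, and it produces a second short-range model. Without approximation, the two models have the same spectrum for every $N$, while \cite{SM}
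\begin{equation}
e^{(b)}(\rho)=e\Big(\frac{\rho}{1-b\rho}\Big),\qquad
\bigg|\frac{\gamma_N^{(b)}}{\gamma_N}\bigg|^2=e^{N\kappa_Nb}.\label{rods}
\end{equation}
Thus $e_{\rm eq}$ is unchanged and $1/\rho_{\rm eq}$ increases by $b$. Even the complete set of binding energies cannot determine the saturation density. Reference~\cite{MJV} estimated that the ratio of ANCs grows exponentially with $N$. Equation (\ref{rods}) is an exact form of that estimate, and it identifies the growth as a displacement of the droplet's edge.

At first order in the range, this construction covers the general case. The leading corrections to Hamiltonian (\ref{H}) are the effective range $r_e$ and a four-body contact force. The map changes $r_e$ by $-2b$, so it can equalize the effective ranges of any two models $A$ and $B$. Suppose that both are Galilean invariant and that they share $E_2$, $E_3$ and $E_4$. After the map, all their couplings then coincide at this order, and we obtain \cite{SM}
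\begin{align}
e_B(\rho)&=e_A\Big(\frac{\rho}{1-b\rho}\Big),\label{AB}\\
\frac1{\rho^B_{\rm eq}}-\frac1{\rho^A_{\rm eq}}&=b=\frac{r_e^A-r_e^B}{2}
=\frac{1}{2\kappa_2}\ln\bigg|\frac{\gamma_2^B}{\gamma_2^A}\bigg|^2 .\label{shift}
\end{align}
The neglected terms change the energy and density by relative amounts of order $(R\rho)^2$, up to logarithms. A single residue, that of the dimer, therefore supplies the information missing from the binding energies.

The gas and the liquid are thus universal in the same sense, with corrections of order $R\rho$. For the liquid, $R\rho_{\rm eq}\sim(R/a)\ln(aQ_*)$, which vanishes as $a\to\infty$. In this limit, models with purely pairwise forces also obey Eqs.~(\ref{rhoeq})--(\ref{sound}).

The two lattice models compared in Ref.~\cite{MJV} are not in that limit. Their squared dimer ANCs differ by a factor $1.07$, which corresponds to $b\simeq0.4d$ and $b\rho_{\rm eq}\simeq0.24$. For their extended Hubbard model, Eq.~(\ref{shift}) then gives $\rho_{\rm eq}d\approx0.47$ in place of $0.576$. This number is only an estimate, since a lattice breaks Galilean invariance and admits one more operator of first order in $d$. It shows that a mismatch of $7\%$ in the dimer suffices to change the density by a fifth.

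{\bf Conclusions.}
We have calculated in closed form the two-loop equation of state of one-dimensional bosons with two- and three-body interactions. It determines the density, energy and sound velocity of the liquid from $a$ and $Q_*$, and it replaces the ratio $2/9$ by the universal function (\ref{eta}). The apparent loss of universality in the bulk has a simple source, an excluded volume that is measurable in the two-body problem. Equation (\ref{rods}) is exact. The other results are systematic expansions, in loops or in the range, whose remainders are estimated by power counting and not bounded rigorously. The three-loop term and a simulation at $t\simeq0.1$ are the natural next steps.

\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Loop expansion}
Here we reduce the two-loop energy to one double integral. We use collective density variables \cite{BZ,Feenberg}, which do not presuppose a condensate.

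Take a ring of length $L$ with $N=\rho L$ particles, and let both interactions transfer only momenta $|k|<\Lambda$. For now, $w$ and $c$ contain the bare coupling $g_3$. Define $\rho_k=N^{-1/2}\sum_je^{-ikx_j}$. Single sums run over $0<|k|<\Lambda$. The sum $\sum_{123}$ runs over non-zero momenta with $k_1+k_2+k_3=0$, and in it $w$ is set to zero unless all three lie below $\Lambda$. An index $i$ stands for $k_i$.

Removing the terms in which particle labels coincide, and dropping non-extensive terms, we write the interaction as
\begin{align}
V={}&L\mathcal E_0+\frac{c^2}{2}\sum_k(|\rho_k|^2-1)
+\frac{1}{6\sqrt N}\sum_{123}w\,\rho_1\rho_2\rho_3\nonumber\\
&-\frac{1}{6N}\sum_{123}w\Big(\sum_i|\rho_i|^2-2\Big),
\end{align}
with $\mathcal E_0=g_0\rho^2/2+g_3\rho^3/6$. Let $\Phi=\frac12\sum_ku_k|\rho_k|^2$, with $u_k$ real and even, and $u_k=0$ above the cutoff. Differentiation gives exactly
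\begin{align}
-\frac{e^{-\Phi}}{2}\sum_j\partial_j^2e^{\Phi}={}&\sum_k\frac{k^2}{2}\big[(u_k-u_k^2)|\rho_k|^2-u_k\big]\nonumber\\
&+\frac{1}{6\sqrt N}\sum_{123}B\,\rho_1\rho_2\rho_3,
\end{align}
where $B=\sum_{i<j}k_ik_ju_iu_j$. We choose
\begin{equation}
\frac{1}{1-2u_k}=S_k=\frac{k^2}{2\omega_k},\qquad \omega_k=|k|\sqrt{c^2+k^2/4},
\end{equation}
so that the single sums of $|\rho_k|^2$ cancel. Then $e^{-\Phi}He^{\Phi}=L(\mathcal E_0+\mathcal E_1)+X$, with
\begin{align}
\mathcal E_1={}&\frac{1}{2L}\sum_k\Big(\omega_k-\frac{k^2}{2}-c^2\Big)\to-\frac{2c^3}{3\pi},\\
X={}&\frac{1}{6\sqrt N}\sum_{123}(w+B)\rho_1\rho_2\rho_3\nonumber\\
&-\frac{1}{6N}\sum_{123}w\Big(\sum_i|\rho_i|^2-2\Big).
\end{align}
For $\Psi=e^\Phi F$, integration by parts shows that the remaining energy is
\begin{equation}
\frac{\big\langle\frac12\sum_j|\partial_jF|^2+X|F|^2\big\rangle}{\langle|F|^2\rangle},\label{Dir}
\end{equation}
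where averages are taken with the weight $e^{2\Phi}$. We treat $X$ as a perturbation of $F=1$. After rescaling $k\to ck$, each further momentum sum carries a factor $cL/N=c/\rho$. The $\ell$-loop energy density is therefore of order $\rho c^2(c/\rho)^\ell$.

For independent, uniformly distributed particles, the second and third cumulants of the $\rho_k$ are $1$ and $N^{-1/2}$. Their weight is thus
\[
\exp\Big(-\frac12\sum_k|\rho_k|^2+\frac{1}{6\sqrt N}\sum_{123}\rho_1\rho_2\rho_3+\ldots\Big).
\]
Multiplying by $e^{2\Phi}$, we find at leading order
\begin{equation}
\langle|\rho_k|^2\rangle=S_k,\qquad
\langle\rho_1\rho_2\rho_3\rangle=\frac{\Pi}{\sqrt N},\qquad \Pi=S_1S_2S_3 .
\end{equation}
These averages give the first-order shift $\langle X\rangle$.

At the same order, the gradient term in Eq.~(\ref{Dir}) is $\sum_k(k^2/2)|\partial F/\partial\rho_k|^2$. It describes oscillators of frequency $k^2/2S_k=\omega_k$. The cubic part of $X$ excites three of them, at the cost $\Omega=\omega_1+\omega_2+\omega_3$, and so contributes
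\[
-\frac{1}{6N}\sum_{123}\frac{(w+B)^2\,\Pi}{\Omega}
\]
at second order. All other contributions have at least three loops.

Finally, $ku_k$ is odd, so $N^{-1}\sum_{123}B$ is non-extensive and may be subtracted. We obtain
\begin{align}
\mathcal E_2=\frac{1}{6\rho}\int\frac{dk_1dk_2}{(2\pi)^2}\Big\{&B(\Pi-1)+w\Big(\Pi-\sum_iS_i+2\Big)\nonumber\\
&-(w+B)^2\,\Pi/\Omega\Big\}.\label{E2}
\end{align}
After this subtraction, the region outside the hexagon $|k_1|,|k_2|,|k_3|<\Lambda$ contributes nothing as $\Lambda\to\infty$. This follows from the bounds $|ku_k|\lesssim c^2/(c+|k|)$ and $|S_k-1|\lesssim c^2/(c^2+k^2)$. The integrand is bounded at small momenta.

\section{Two-loop integrals}
Here we evaluate Eq.~(\ref{E2}). Set $c=1$, $k_i=2s_i$ and $C_i=\mathrm{sgn}(s_i)\sqrt{1+s_i^2}$. Then
\begin{equation}
S_i=s_i/C_i,\qquad \omega_i=2s_iC_i,\qquad k_iu_i=s_i-C_i .
\end{equation}
Let $p_1,p_2,p_3$ be the elementary symmetric polynomials of the $C_i$, and define
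\begin{align}
\sigma&=\tfrac12(s_1^2+s_2^2+s_3^2),& D&=3+4\sigma,\nonumber\\
q&=p_2-\sigma,& h_i&=S_i-1 .
\end{align}
From $s_1+s_2+s_3=0$ we have $s_is_j=s_l^2-\sigma$ and $B=q+\Omega/2$. Below, a bare $\sum$ runs over the three cyclic permutations $(i,j,l)$ of $(1,2,3)$.

We first rationalize $1/\Omega$ with Heron's identity,
\begin{align}
&\Omega\Big[\sum\omega_l(\omega_i^2+\omega_j^2-\omega_l^2)-2\omega_1\omega_2\omega_3\Big]\nonumber\\
&\quad=\Big(\sum\omega_l^2\Big)^2-2\sum\omega_l^4=-64(s_1s_2s_3)^2D .
\end{align}
Since $\omega_l^2-\omega_i^2-\omega_j^2=8s_is_j(C_l^2+\sigma)$, the square bracket equals $-16s_1s_2s_3M$, where $M=p_3+\sum C_l(C_l^2+\sigma)$. Hence
\begin{equation}
\frac{\Pi}{\Omega}=\frac{M}{4Dp_3}=\frac{1}{4D}\Big[1+\sum\frac{C_l^2+\sigma}{C_iC_j}\Big].\label{I1}
\end{equation}
The relations $C_i^2=1+s_i^2$ imply
\begin{align}
p_1^2&=D+2q,\qquad q(q+2\sigma)=D+2p_1p_3,\nonumber\\
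M&=4p_3+p_1(3+2\sigma-q),\nonumber\\
p_1(q-1)&=3p_3+\sum C_l(1-s_is_j).\label{rel}
\end{align}
The first three give $qM=D[p_1(q-1)-2p_3]$, so the denominator $D$ cancels from $q\Pi/\Omega$. Defining $Z=\sum1/(C_iC_j)$, we find
\begin{align}
4q\Pi/\Omega&=1+Z-\sum S_iS_j,\label{I2}\\
4q^2\Pi/\Omega&=3+Z+2p_2+(1+2\sigma)\sum S_iS_j .\label{I3}
\end{align}
The second line follows on multiplying $p_1(q-1)-2p_3$ by $q$ and using Eq.~(\ref{rel}) again. We also have $\Pi\Omega=2\sum s_l^2S_iS_j$.

The integrand of Eq.~(\ref{E2}) is therefore $I_0+wI_1-w^2\Pi/\Omega$, with
\begin{align}
I_0&=\tfrac14\Pi\Omega-q^2\Pi/\Omega-B\nonumber\\
&=\tfrac14Z-\tfrac14\sum h_ih_j-\tfrac12Y-B,\\
I_1&=2-\sum S_l-2q\Pi/\Omega=\tfrac12\sum h_ih_j-\tfrac12Z,
\end{align}
and $Y=\sum(s_l+C_i+C_j)/C_l$. Write $[f]=\pi^{-2}\int ds_1ds_2\,f$ for the integral over the hexagon $|s_i|<\lambda=\Lambda/2$, with $\lambda\to\infty$. Three elementary results are needed.

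(i) Since $\int h\,ds=-2$, we have $[\sum h_ih_j]=12/\pi^2$.

(ii) Let $f$ be bounded and odd, with $sf(s)\to f_\infty$ at infinity. The integral of $f(s_1)f(s_2)$ over the square $|s_1|,|s_2|<\lambda$ vanishes, and the hexagon is this square with two corners removed. Rescaling by $\lambda$ gives
\begin{equation}
[f(s_1)f(s_2)]=-\frac{2f_\infty^2}{\pi^2}\int_0^1\frac{d\xi}{\xi}\int_{1-\xi}^1\frac{d\xi'}{\xi'}=-\frac{f_\infty^2}{3}.
\end{equation}
Hence $[Z]=-1$ and $[B]=-1/4$.

(iii) At fixed $s_l>0$, the integral of $s_l+C_i+C_j$ over $s_i$ is
\[
-2\int_{\lambda-s_l}^{\lambda}\big(\sqrt{1+s^2}-s\big)\,ds\to\ln(1-s_l/\lambda).
\]
Hence $[Y]=(6/\pi^2)\int_0^1d\xi\,\ln(1-\xi)/\xi=-1$.

It follows that
\begin{align}
A_0&=[I_0]=-\frac14-\frac3{\pi^2}+\frac12+\frac14=\frac12-\frac{3}{\pi^2},\nonumber\\
A_1&=[I_1]=\frac{6}{\pi^2}+\frac12 .
\end{align}

The term $[\Pi/\Omega]$ diverges logarithmically. With the same cutoff, the $T$-matrix is $g=g_3-g_3^2[1/(4\sigma+\varepsilon)]+O(g_3^3)$. Expressing $\mathcal E_0$ through $g$ turns the coefficient of $w^2/6\rho$ into
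\begin{equation}
\Big[\frac{1}{4\sigma+\varepsilon}-\frac{\Pi}{\Omega}\Big]=\frac{\ln(3/\varepsilon)}{2\sqrt3\pi}+A_2,
\end{equation}
where $A_2=[1/D-\Pi/\Omega]$. Elsewhere, replacing $g_3$ by $g$ matters only at three loops. By Eq.~(\ref{I1}) and the symmetry of the hexagon,
\begin{equation}
A_2=\frac{3}{4\pi^2}\int\frac{ds_1ds_2}{D}\Big(1-\frac{C_3^2+\sigma}{C_1C_2}\Big).\label{A2}
\end{equation}
Put $s_{1,2}=\sinh\frac12(\alpha\pm\beta)$, $D_-=2\cosh\alpha-1$ and $D_+=2\cosh\beta+1$. In these variables $D$ factorizes:
\begin{align}
D&=D_-D_+,\qquad |C_1C_2|=\tfrac14(D_-+D_+),\nonumber\\
C_3^2+\sigma&=\tfrac12D_-D_++\tfrac14(D_--D_+).
\end{align}
Moreover, $ds_1ds_2=\frac12|C_1C_2|\,d\alpha\,d\beta$, and $C_1C_2>0$ precisely when $|\alpha|>|\beta|$. With $\theta$ the step function, the integral in Eq.~(\ref{A2}) becomes
\begin{align}
&-\int\frac{ds_1ds_2}{2C_1C_2}+\int\frac{d\alpha\,d\beta}{4}
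\Big(\frac{\theta(|\alpha|-|\beta|)}{D_-}+\frac{\theta(|\beta|-|\alpha|)}{D_+}\Big)\nonumber\\
&\qquad=\frac{\pi^2}{6}+\int_0^\infty\frac{\alpha\,d\alpha}{D_-}+\int_0^\infty\frac{\beta\,d\beta}{D_+},
\end{align}
where we used (ii). Expanding in $e^{-\alpha}$ gives
\[
\int_0^\infty\frac{\alpha\,d\alpha}{2\cosh\alpha-2\cos\phi}=\frac{\mathrm{Cl}_2(\phi)}{\sin\phi}.
\]
We need $\phi=\pi/3$ and $2\pi/3$, for which $\mathrm{Cl}_2(2\pi/3)=\frac23\mathrm{Cl}_2(\pi/3)$. The two integrals add up to $10\,\mathrm{Cl}_2(\pi/3)/3\sqrt3$. This yields $A_2$ as in Eq.~(\ref{A}), and restoring $c$ gives Eq.~(\ref{EoS}).

\section{Saturation point}
Let $\nu=\rho/\rho_0$ and $\chi=\nu(3\nu-2)$. Then $c^2=\chi/(at)^2$, $w=3\nu^2/(at)^2$ and $3c^2/\varepsilon=\chi$. Equation (\ref{EoS}) reads $e=(f_0+tf_1+t^2f_2+\ldots)/(at)^2$, with
\begin{align}
f_0&=\frac{\nu^2}{2}-\nu,\qquad f_1=-\frac{2}{3\pi}\frac{\chi^{3/2}}{\nu},\nonumber\\
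f_2&=\frac{A_0\chi^2}{6\nu^2}+\frac{A_1\chi}{2}+\frac{3A_2\nu^2}{2}+\frac{\sqrt3}{4\pi}\nu^2\ln\chi .
\end{align}
At $\nu=1$,
\begin{align}
(f_1,f_1',f_1'',f_1''')&=-\tfrac{2}{3\pi}(1,5,11,-3),\nonumber\\
f_2&=\tfrac16(A_0+3A_1+9A_2),\nonumber\\
f_2'&=A_0+2A_1+3A_2+\sqrt3/\pi,\nonumber\\
f_2''&=3(A_0+A_1+A_2)+3\sqrt3/2\pi .
\end{align}
The minimum lies at $\nu=1+\nu_1t+\nu_2t^2$, with $\nu_1=-f_1'=10/3\pi$ and $\nu_2=-\nu_1f_1''-f_2'$. There
\[
(at)^2e=-\tfrac12+tf_1+t^2\big(f_2-\tfrac12\nu_1^2\big).
\]
These are Eqs.~(\ref{rhoeq}) and (\ref{eeq}). Their ratio is
\begin{equation}
4\eta=1-\frac{2t}{\pi}+\Big(\frac56+\frac{\sqrt3}{\pi}-\frac{8}{3\pi^2}\Big)t^2+O(t^3).
\end{equation}
At the minimum $c_s^2=\rho^2\partial_\rho^2e$, so
\begin{equation}
\frac{ac_s^2}{\rho_{\rm eq}}=1-\frac{4t}{\pi}+(\nu_1f_1'''+f_2''-f_2')\,t^2+O(t^3).
\end{equation}
Inverting $y=t/\sqrt\nu$ gives $t=y+5y^2/3\pi+O(y^3)$. Substituting this, we obtain Eqs.~(\ref{eta}) and (\ref{sound}).

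\section{Lattice coupling}
Set $d=1$. The on-site interactions are $\frac12U_2n(n-1)+\frac16Wn(n-1)(n-2)$, so $g_0=U_2$, which gives $a$. At $U_2=0$ and zero total momentum, the three-body ladder sums to $1/g=2J/W+G$, with
\begin{equation}
G=\int_{-\pi}^{\pi}\frac{dk_1dk_2}{(2\pi)^2}\,\frac{1}{\varepsilon+\sum_i(1-\cos k_i)} .
\end{equation}
Integrating over $k_1$ at fixed $k_3=K$ leaves
\begin{equation}
G=\int_0^\pi\frac{dK/\pi}{\sqrt{(\varepsilon+3-\cos K)^2-4\cos^2(K/2)}} .
\end{equation}
Split the range at $K_0$, with $\sqrt\varepsilon\ll K_0\ll1$. Below $K_0$ the radicand is $4\varepsilon+3K^2$, and the contribution is $\ln(K_0\sqrt{3/\varepsilon})/\sqrt3\pi$. Above $K_0$ it is $4\sin^2(K/2)[3+\sin^2(K/2)]$, and changing variable to $\cot(K/2)$ gives $\ln(2\sqrt3/K_0)/\sqrt3\pi$. Hence $G\to\ln(36/\varepsilon)/2\sqrt3\pi$, and comparison with Eq.~(\ref{g}) yields Eq.~(\ref{lattice}).

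The prefactor $\sqrt{72}=8.49$ is close to the threshold $8.4$ quoted in Ref.~\cite{MJV}. The matching formula printed in the arXiv version of that work omits the factor $\pi$ that appears in our exponent.

\section{Excluded volume}
We first prove Eq.~(\ref{rods}). A bosonic wave function is determined by its values in the sector $x_1<\dots<x_N$. There the contact coupling $g_0$, which may be zero, is the boundary condition $(\partial_{j+1}-\partial_j)\psi=g_0\psi$ at $x_{j+1}=x_j$. Let $V(x)$ collect all other interactions, and define
\begin{equation}
z_j=x_j+b\Big(j-\frac{N+1}{2}\Big).\label{map}
\end{equation}
This is a translation of the sector onto the region $z_{j+1}-z_j>b$, so it preserves the norm and the kinetic energy. The new model consists of rods of length $b$, with potential $V(x(z))$ and the same boundary condition at $z_{j+1}-z_j=b$.

A force of range $R$ between particles $i$ and $l$ now acts when the gaps between rods $i,\dots,l$ add up to less than $R$. The new model is therefore Galilean invariant and has the same form for all $N$, and its separated clusters do not interact. By construction it is unitarily equivalent to the original model, so the spectra coincide.

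Hard walls a distance $L$ apart are mapped to walls a distance $L+(N-1)b$ apart. Taking the thermodynamic limit gives the first relation in Eq.~(\ref{rods}). Equation (\ref{map}) also increases the distance from the rightmost particle to the center of mass of the others by
\[
(N-1)b-\tfrac12(N-2)b=\tfrac12Nb .
\]
The remaining cluster is mapped to its own rod state. Thus $\gamma_N^{(b)}=\gamma_Ne^{N\kappa_Nb/2}$, which is the second relation.

We now derive Eqs.~(\ref{AB}) and (\ref{shift}) by EFT power counting. The field $\psi$ has dimension $1/2$. A local operator of dimension $n$ contributes at relative order $(R\rho)^{n-3}$, up to logarithms, so first order in $R$ means $n=4$. Time derivatives are removed by field redefinitions, and parity excludes odd numbers of spatial derivatives. Up to total derivatives, three operators remain:
\begin{equation}
(\psi^{\dagger})^2\,\psi\overleftrightarrow{\partial}^2\psi+{\rm H.c.},\qquad
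(\psi^{\dagger})^4\psi^4,\qquad |\partial(\psi^2)|^2 .
\end{equation}
The last depends on the total momentum of a pair. It is allowed on a lattice but forbidden by Galilean invariance. The other two have coefficients fixed by $r_e$ and by a four-body coupling $g_4$. At this order a Galilean-invariant model is thus specified by $(a,Q_*,r_e,g_4)$.

Write the even two-body wave as $\cos(k|x|+\delta)$, with $k\tan\delta=1/a+r_ek^2/2+\ldots$. The map sends $\delta$ to $\delta-kb$. To first order in $b$,
\begin{equation}
k\tan(\delta-kb)=\frac1a-\frac{b}{a^2}+\frac{(r_e-2b)k^2}{2}.
\end{equation}
Label the models so that $b=(r_e^A-r_e^B)/2\ge0$, and apply the map to $A$. The resulting model has the effective range of $B$ and the binding energies of $A$.

Now $E_n$ does not depend on couplings that involve more than $n$ particles. By the Hellmann-Feynman theorem, it is strictly monotonic in the $n$-body contact coupling. At fixed $r_e$, the energies $E_2$, $E_3$ and $E_4$ therefore determine $a$, $Q_*$ and $g_4$ in turn. The mapped model and $B$ share all four parameters, and hence have the same equation of state through first order in $R$. Equation (\ref{rods}) then gives Eq.~(\ref{AB}), and its $N=2$ case gives the last expression in Eq.~(\ref{shift}).

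\begin{thebibliography}{99}
\bibitem{Schmitt} M. Schmitt \emph{et al.}, Nature \textbf{539}, 259 (2016).
\bibitem{Cabrera} C. R. Cabrera \emph{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Semeghini} G. Semeghini \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{Hammond} A. Hammond, L. Lavoine, and T. Bourdel, Phys. Rev. Lett. \textbf{128}, 083401 (2022).
\bibitem{Hammer} H.-W. Hammer, A. Nogga, and A. Schwenk, Rev. Mod. Phys. \textbf{85}, 197 (2013).
\bibitem{Bulgac} A. Bulgac, Phys. Rev. Lett. \textbf{89}, 050402 (2002).
\bibitem{Bedaque} P. F. Bedaque, A. Bulgac, and G. Rupak, arXiv:cond-mat/0209274.
\bibitem{PP} A. Pricoupenko and D. S. Petrov, arXiv:1802.02113.
\bibitem{Nguyen} D.-T. Nguyen, arXiv:2608.29874; T. A. T. Doan and D.-T. Nguyen, arXiv:2608.29876.
\bibitem{Pastukhov} V. Pastukhov, Phys. Lett. A \textbf{383}, 894 (2019); arXiv:1807.07106, Eq.~(3.14).
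\bibitem{MJV} I. Morera, B. Juli\'a-D\'iaz, and M. Valiente, arXiv:2103.16499; Phys. Rev. Research \textbf{4}, L042024 (2022). Numbers are quoted from the arXiv version of March 2021.
\bibitem{Valiente} M. Valiente, Phys. Rev. A \textbf{100}, 013614 (2019).
\bibitem{SM} See the Supplemental Material above.
\bibitem{TW} M. Takahashi, Prog. Theor. Phys. \textbf{53}, 386 (1975); C. A. Tracy and H. Widom, J. Phys. A \textbf{49}, 294001 (2016).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{CD} J. Cardy and B. Doyon, J. High Energy Phys. 04 (2022) 136.
\bibitem{Jiang} Y. Jiang, arXiv:2011.00637.
\bibitem{BZ} N. N. Bogoliubov and D. N. Zubarev, Sov. Phys. JETP \textbf{1}, 83 (1955).
\bibitem{Feenberg} E. Feenberg, \emph{Theory of Quantum Fluids} (Academic Press, New York, 1969).
\end{thebibliography}

\end{document}
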